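\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\AZ}{\mathscr{AZ}}
\newcommand{\uAZ}{\underline{\mathscr{AZ}}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\uFT}{\underline{\mathbf{FT}}}
\newcommand{\cin}{\mathrm{inv}_c}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\br}{\mathbf r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\uPhi}{\underline\Phi}
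\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

\title[Aubert--Zelevinsky Duality via Top Extension Groups]{Aubert--Zelevinsky Duality on Unipotent $L$-Parameters via Top Extension Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antor and Okada showed that Aubert--Zelevinsky duality acts on the enhanced $L$-parameters of unipotent representations through the Fourier transform, followed either by the Chevalley involution and duality on local systems, or by compact complex conjugation. We give a short proof of their theorem, for all inner forms of adjoint unramified groups and including the sign. The dual of an irreducible representation is detected by its top extension group, so it can be computed directly in a graded Hecke algebra, whichever equivalence of categories is used to get there. A single antiholomorphic automorphism then compares the answer with the Fourier transform. The argument needs no case analysis, no computation in affine Hecke algebras and no study of weights.
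\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ whose residue field has $q$ elements. The duality of Zelevinsky \cite{Ze} and Aubert \cite{Au} sends a smooth representation $\pi$ of finite length to the virtual representation
\begin{equation}
\AZ([\pi])=\sum_P(-1)^{\dim A_P}\, i_P^G\, r_P^G([\pi]).
\end{equation}
The sum is over the standard parabolic subgroups, and $A_P=A_M$ is the split center of a Levi factor $M$ of $P$. If $\pi$ is irreducible with cuspidal support $(M,\tau)$, then by \cite[Corollaire 3.9]{Au} there is an irreducible representation $|\AZ(\pi)|$, with the same cuspidal support, such that
\begin{equation}\label{eq:aubert}
\AZ([\pi])=(-1)^{\dim A_M}\,[\,|\AZ(\pi)|\,].
\end{equation}

For unipotent $\pi$, Antor and Okada \cite{AO} recently described the enhanced $L$-parameter of $|\AZ(\pi)|$ geometrically, building on work of Evens and Mirkovi\'c \cite{EM}. Our aim is to give a simpler proof of their result. We first set up what is needed to state it.

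\subsection{Unipotent $L$-Parameters}
From now on $G$ is an inner form of an adjoint unramified group $G^*$. The dual group $G^\vee$ is simply connected, and Frobenius acts on it by a pinned automorphism $\vartheta$ of finite order. A unipotent enhanced $L$-parameter is a $G^\vee$-conjugacy class of triples $(s,N,\rho)$, where $s\in G^\vee\vartheta\subset G^\vee\rtimes\langle\vartheta\rangle$ is semisimple,
\[
N\in V_s:=\{y\in\mathfrak g^\vee:\Ad(s)y=q^{-1}y\},
\]
and $\rho$ is an irreducible representation of the component group of the centralizer $G^\vee(s,N)$. The correspondence of Lusztig \cite{Lu-unip1,Lu-unip2}, normalized as in \cite{AO}, attaches such a parameter $\br_G(\pi)$ to each irreducible unipotent representation $\pi\in\Irr^u(G)$. We recall its definition in Section~\ref{sec:llc}.

Let $s=s_cs_h$ be the polar decomposition into commuting compact and hyperbolic parts. The group $G^\vee(s_c)$ is connected and reductive \cite{St}, and $(s_h,N,\rho)$ is a parameter for it.

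\subsection{Operations on $L$-Parameters}
Let $C$ and $\tau_c$ be the Chevalley involution and the compact complex conjugation of $G^\vee$ defined by the pinning. They commute with $\vartheta$, and we extend them to $G^\vee\rtimes\langle\vartheta\rangle$ by letting them fix $\vartheta$. In the following list we allow $s$ to lie in any coset of $G^\vee$, since two of the operations invert the coset.
\begin{enumerate}
\item \textbf{Fourier transform:} $\FT(s,N,\rho)=(s^{-1},\check N,\check\rho)$. The pair $(N,\rho)$ labels a simple $G^\vee(s)$-equivariant perverse sheaf on $V_s$, and $(\check N,\check\rho)$ labels its Fourier transform. Here $V_s^*$ is identified with $V_{s^{-1}}$ by the Killing form.
\item \textbf{Chevalley involution:} $C(s,N,\rho)=(C(s),C(N),C_*\rho)$.
\item \textbf{Duality on local systems:} $\D(s,N,\rho)=(s,N,\rho^*)$.
\item \textbf{Compact conjugation:} $\tau_c(s,N,\rho)=(\tau_c(s),\tau_c(N),(\tau_c)_*\rho)$.
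\item \textbf{Inversion of the compact part:} $\cin(s,N,\rho)=(s_c^{-1}s_h,N,\rho)$.
\end{enumerate}
A subscript $s_c$ indicates the corresponding operation for the group $G^\vee(s_c)$.

\begin{theoremintro}[Antor--Okada {\cite[Theorem A]{AO}}]\label{thm:A}
Let $\pi\in\Irr^u(G)$ and $\br_G(\pi)=(s,N,\rho)$. Then $\br_G(|\AZ(\pi)|)$ has the form $(s,N',\rho')$, and the following hold.
\begin{enumerate}
\item Up to $G^\vee(s_c)$-conjugacy,
\begin{equation}\label{eq:A1}
(s_h,N',\rho')=\D_{s_c}\circ C_{s_c}\circ\FT_{s_c}(s_h,N,\rho).
\end{equation}
If $\vartheta^2=1$, then also
\begin{equation}\label{eq:A2}
\br_G(|\AZ(\pi)|)=\D\circ C\circ\FT(\br_G(\pi)).
\end{equation}
\item Up to $G^\vee(s_c)$-conjugacy,
\begin{equation}\label{eq:A3}
(s_h,N',\rho')=\tau_{c,s_c}\circ\FT_{s_c}(s_h,N,\rho).
\end{equation}
For every $\vartheta$,
\begin{equation}\label{eq:A4}
\br_G(|\AZ(\pi)|)=\cin\circ\tau_c\circ\FT(\br_G(\pi)).
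\end{equation}
\item If $(L,\mathcal C,\mathcal F)$ is the cuspidal support of $\br_G(\pi)$ and $d=\dim Z(L)^\circ$, then $\AZ([\pi])=(-1)^d[\,|\AZ(\pi)|\,]$.
\end{enumerate}
\end{theoremintro}

For the simple groups considered in \cite{AO}, the condition $\vartheta^2=1$ says that $G^*\neq{}^3D_4$.

To our knowledge the proof in \cite{AO} is the only one so far. On the $p$-adic side it begins with a case-by-case examination of the Levi subgroups that carry unipotent supercuspidal representations. This makes Kato's theorem \cite{Ka} applicable to the affine Hecke algebra. The resulting involution is then followed through the reduction to graded Hecke algebras (see also \cite{La}). For that step it is shown, using the Langlands classification, that simple modules are determined by their weights. On the geometric side the Chevalley involution and split complex conjugation are realized separately, as isomorphisms between the algebras of a cuspidal datum and of its dual. This uses real points of graded nilpotent orbits, and the fact that a cuspidal local system is determined by its central character.

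None of these steps occurs below. We keep two published inputs of \cite{AO}: Lusztig's construction, without which $\br_G$ is not defined, and the theorem of Evens--Mirkovi\'c. The one substantial input that we add is the duality theorem of Schneider--Stuhler \cite{SS}, in the form given by Nori--Prasad \cite{NP}. It holds for all reductive $p$-adic groups and involves neither affine Hecke algebras nor $L$-parameters. From \cite{AO} we quote only definitions.

Several of the ideas we use are due to others. The Koszul resolution and the duality for graded Hecke algebras in Proposition~\ref{prop:koszul} are Chan's \cite{Ch}; we reprove the case we need. Ciubotaru \cite[\S8]{Ci} has recently used the Nori--Prasad characterization to identify $\AZ$ with an involution of an extended affine Hecke algebra, in his work on unitarity. Three ideas come from \cite[\S3.1, \S6]{AO}: letting an antiholomorphic map act on Lusztig's construction, recognizing a graded automorphism from its toral part, and dualizing $\rho$ by inverting conjugacy classes. The final passage from $G^\vee(s_c)$ to $G^\vee$ is also essentially theirs. A related comparison between the Fourier transform and Hermitian Aubert--Zelevinsky duality, for stable distributions, appears in \cite[\S9]{CO}.

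\subsection{Proof Outline}
The parameter of $\pi$ is read off from a simple module over a graded Hecke algebra $\bH$. This algebra has involutions $\uFT$ and $\delta$, which act on its polynomial generators by $-1$ and $-w_0$. Evens and Mirkovi\'c identify $\uFT$ with the Fourier transform. We prove three further statements.
\begin{enumerate}
\item The module of $|\AZ(\pi)|$ is the twist of the module of $\pi$ by $\delta\circ\uFT$ (Theorem~\ref{thm:az}). On both sides, the object in question is the only simple object with which the given one has an extension of the highest possible degree. Comparing the two degrees gives the sign.
\item On parameters with hyperbolic semisimple part, $\D\circ C=\tau_c$ (Lemma~\ref{lem:chevalley}). This is a statement about $\mathfrak{sl}_2$-triples.
\item Twisting by $\delta$ acts on parameters as $\tau_c$ (Proposition~\ref{prop:conj}). An inner twist of $\tau_c$ preserves all the data defining $\bH$, so this is transport of structure.
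\end{enumerate}

\section{Notation}

Throughout, $r=-\frac12\log q$. The Lie algebra of a group is denoted by the corresponding Gothic letter, and an automorphism and its differential by the same symbol. We write $H(a,b,\dots)$ for a simultaneous centralizer in $H$. If $\beta$ is an automorphism of an algebra and $X$ is a module, then $\beta_*X$ is the space $X$ with $b$ acting as $\beta^{-1}(b)$.

\subsection{Hyperbolic Elements and Involutions}
An element $y$ of the Lie algebra of a complex linear algebraic group is \emph{hyperbolic} if it acts semisimply, with real eigenvalues, in every algebraic representation. Equivalently, $iy$ lies in the Lie algebra of a compact torus.

Let $H$ be connected reductive. A \emph{Chevalley involution} of $H$ is an algebraic automorphism that inverts some maximal torus. Every maximal torus is inverted by one. A \emph{compact conjugation} is an antiholomorphic involution with compact fixed group. Taking fixed groups gives a bijection from compact conjugations to maximal compact subgroups. Any two Chevalley involutions differ by an inner automorphism, and so do any two compact conjugations. We denote the two resulting cosets by $\Ad(H)C$ and $\Ad(H)\tau_c$.

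\subsection{Graded Hecke Algebras}
Let $\fz$ be the complexification of a real vector space $\fz_\R$, and let $R\subset\fz_\R^*$ be a reduced root system, which need not span. Fix positive roots $R^+$. Let $W$ be the Weyl group, $w_0$ its longest element, and $\mu:R\to\mathbb Z_{>0}$ a $W$-invariant function. The graded Hecke algebra is the vector space
\[
\bH=S(\fz^*)\otimes\C[\br]\otimes\C[W].
\]
The three factors are subalgebras, $\br$ is central, and for $x\in\fz^*$ and simple $\alpha$,
\begin{equation}\label{eq:cross}
x\,t_{s_\alpha}-t_{s_\alpha}\,s_\alpha(x)=\mu(\alpha)\langle x,\alpha^\vee\rangle\,\br .
\end{equation}
The elements $t_w$, $w\in W$, have degree $0$, while $\fz^*$ and $\br$ have degree $2$. The subalgebra $S(\fz^*)\otimes\C[\br]$ is the \emph{toral part}.

The quotient $\bH_r=\bH/(\br-r)$ is finite over its center $S(\fz^*)^W$. For $\chi\in\fz/W$, let $\Mod^{fl}_\chi(\bH_r)$ be the category of finite length modules with generalized central character $\chi$. We call $\chi$ \emph{real} if it lies in $\fz_\R/W$.

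\begin{definition}
Let $\uFT$, $\delta$ and $\uAZ=\delta\circ\uFT$ be the involutions of $\bH$ that fix $\br$ and satisfy
\begin{align*}
\uFT(t_w)&=\sgn(w)\,t_w, & \uFT(x)&=-x,\\
\delta(t_w)&=t_{w_0ww_0}, & \delta(x)&=-w_0(x),\\
\uAZ(t_w)&=\sgn(w)\,t_{w_0ww_0}, & \uAZ(x)&=w_0(x).
\end{align*}
\end{definition}

\section{The Unipotent Local Langlands Correspondence}\label{sec:llc}

This section recalls the definition of $\br_G$, in the detail that we need.

\subsection{Geometric Graded Hecke Algebras}\label{sec:geometric}
Let $H$ be connected reductive. Let $\uPhi(H)$ be the set of $H$-conjugacy classes of triples $\xi=(\sigma,N,\rho)$, where $\sigma\in\fh$ is hyperbolic,
\[
N\in\fh_\sigma:=\{y\in\fh:[\sigma,y]=2ry\},
\]
and $\rho$ is an irreducible representation of $A(\sigma,N)=\pi_0(H(\sigma,N))$. Replacing $\sigma$ by $\exp\sigma$ identifies $\uPhi(H)$ with the set of parameters for $H$ whose semisimple part is hyperbolic. Thus $\FT$, $C$, $\D$ and $\tau_c$ act on $\uPhi(H)$.

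Let $\mathbf c=(L,\mathcal C,\mathcal F)$ be a cuspidal datum: $L$ is a Levi subgroup of $H$, $\mathcal C\subset\mathfrak l$ is a nilpotent orbit, and $\mathcal F$ is an irreducible $L$-equivariant cuspidal local system on $\mathcal C$. Choose a parabolic subgroup $P$ with Levi factor $L$, and let $\mathfrak n$ be the nilradical of $\mathfrak p$. Choose also an $\mathfrak{sl}_2$-triple $(N_0,h_0,N_0^-)$ in $\mathfrak l$ with $N_0\in\mathcal C$.

Let $\fz$ be the center of $\mathfrak l$ and $\fz_\R$ its set of hyperbolic elements. By \cite[\S2]{Lu1}, the normalizer $N_H(L)$ preserves $\mathcal C$ and the isomorphism class of $\mathcal F$, and the indivisible roots of $\fz$ in $\fh$ form a root system with Weyl group $W=N_H(L)/L$. The parabolic $P$ determines $R^+$, and $\mathcal C$ determines a parameter function $\mu\ge2$. Let $\bH=\bH(H,P,\mathbf c)$ be the resulting graded Hecke algebra.

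The group $\hat H=H\times\C^\times$ acts on $\fh$ by $(g,\lambda)y=\lambda^{-2}\Ad(g)y$. The local system $\mathcal F$ is equivariant for $\hat L=L\times\C^\times$ in a unique way. It therefore induces an $\hat H$-equivariant local system $\dot{\mathcal F}$ on $\dot\fh=H\times^P(\mathcal C+\mathfrak n)$. Put
\[
K=p_!\dot{\mathcal F}\in D^b_{\hat H}(\fh),\qquad\text{where } p[g,y]=\Ad(g)y .
\]
For a linear algebraic group $B$, we regard $H^{2k}_B(\pt)$ as a space of invariant polynomials of degree $k$ on $\mathfrak b$. We use two results of Lusztig, \cite[\S\S4, 8]{Lu1}, \cite[\S8]{Lu2}, \cite[Theorem 1.15]{Lu3}. See \cite{So} for an account in the language of sheaves.

\begin{enumerate}
\item[(G1)] There is an isomorphism of graded algebras $\bH\cong\Hom^*_{D^b_{\hat H}(\fh)}(K,K)$. The toral part corresponds to $H^*_{\hat H}(\dot\fh)$, acting on $\dot{\mathcal F}$ by cup product. A class in $H^*_{\hat H}(\dot\fh)$ is identified with the polynomial
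\[
(z,a)\mapsto f(z+ah_0,a)\qquad\text{on }\fz\oplus\C,
\]
where $f\in H^*_{\hat L(N_0)}(\pt)$ is its restriction to the point $[1,N_0]$.

\item[(G2)] Let $\xi=(\sigma,N,\rho)\in\uPhi(H)$. Put $B=\hat H(N)^\circ$, so that $(\sigma,r)\in\mathfrak b$, and let $i_N$ be the inclusion of $\{N\}$ in $\fh$. Then $\bM_N=H^*_B(i_N^!K)$ is a graded module over $\bH\otimes H^*_B(\pt)$, with a compatible action of $\pi_0(\hat H(N))$. The standard module is the $\bH_r$-module
\[
\bM(\xi)=\Hom_{A(\sigma,N)}\bigl(\rho,\ \bM_N\otimes_{H^*_B(\pt)}\C_{(\sigma,r)}\bigr).
\]
Let $\uPhi^{\mathbf c}(H)$ be the set of $\xi$ for which it is nonzero. For such $\xi$ it has a unique simple quotient $\bL(\xi)$. The map $\xi\mapsto\bL(\xi)$ is a bijection from $\uPhi^{\mathbf c}(H)$ to the set of isomorphism classes of simple $\bH_r$-modules with real central character.
\end{enumerate}
The elements of $\uPhi^{\mathbf c}(H)$ are said to have \emph{cuspidal support} $\mathbf c$. Standard modules are sometimes set up with $i_N^*$ in place of $i_N^!$. Our arguments apply without change in that convention.

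\subsection{Construction}\label{sec:construction}
Let $(M,\tau)$ be the cuspidal support of an irreducible unipotent representation. Let $\Rep^{fl}_{(M,\tau)}(G)$ be the category of finite length representations all of whose irreducible subquotients have this cuspidal support. The construction of the correspondence provides
\begin{itemize}
\item a compact semisimple element $s_c\in G^\vee\vartheta$,
\item a cuspidal datum $\mathbf c$ and a parabolic $P$ for the group $H=G^\vee(s_c)$,
\item a real central character $\chi$ of $\bH_r$, where $\bH=\bH(H,P,\mathbf c)$, and an equivalence
\begin{equation}\label{eq:equivalence}
\bE:\Rep^{fl}_{(M,\tau)}(G)\xrightarrow{\ \sim\ }\Mod^{fl}_\chi(\bH_r).
\end{equation}
\end{itemize}
For $\xi=(\sigma,N,\rho)\in\uPhi(H)$ write $s_c^{\pm1}\cdot\xi=(s_c^{\pm1}\exp\sigma,N,\rho)$. The parameter of an irreducible object $\pi$ is defined by
\begin{equation}\label{eq:llc}
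\br_G(\pi)=s_c\cdot\xi\qquad\text{if }\ \bE(\pi)\cong\bL(\xi),
\end{equation}
and its cuspidal support is $\mathbf c$.

These data come from \cite{Lu-unip1,Lu-unip2} and the reduction theorems of \cite{Lu-graded}. The choices made in \cite{AO} are described in \cite[\S1.3, \S4.8]{AO}. We shall use no property of $\bE$ except that it is an equivalence. Our proof therefore applies to every correspondence of the form \eqref{eq:llc}.

\section{The Aubert--Zelevinsky Dual}

\subsection{Top Extensions for $p$-adic Groups}
The following consequence of the duality theorem of \cite{SS} is stated in \cite[Theorem 2(1), (2)]{NP}. Extensions are taken in the category of smooth representations.

\begin{theorem}[Schneider--Stuhler, Nori--Prasad]\label{thm:ss}
Let $\pi$ and $\pi'$ be irreducible, and let $(M,\tau)$ be the cuspidal support of $\pi$. Then $\Ext^n_G(\pi,\pi')=0$ for $n>\dim A_M$. For $n=\dim A_M$, this group is nonzero if and only if $\pi'\cong|\AZ(\pi)|$.
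\end{theorem}

The equivalence \eqref{eq:equivalence} concerns only objects of finite length, so we need the standard fact that these suffice to compute extensions.

\begin{lemma}\label{lem:ext}
Let $\mathcal B$ be a $\C$-algebra that is finite over a finitely generated central subalgebra $\mathcal Z$, and let $\mathfrak m\subset\mathcal Z$ be a maximal ideal. Let $\mathcal A$ be the category of finite length $\mathcal B$-modules killed by a power of $\mathfrak m$. Then the Yoneda group $\Ext^n_{\mathcal A}(X,Y)$ equals $\Ext^n_{\mathcal B}(X,Y)$ for all $X,Y\in\mathcal A$ and all $n$.
\end{lemma}

\begin{proof}
As $\mathcal B$ is noetherian, $\Ext_{\mathcal B}$ can be computed in the category of finitely generated modules, of which $\mathcal A$ is a Serre subcategory. By \cite[Proposition 1.7.11]{KS}, it suffices to show that whenever $X\in\mathcal A$ is contained in a finitely generated module $X'$, some map from $X'$ to an object of $\mathcal A$ is injective on $X$. By the Artin--Rees lemma $X\cap\mathfrak m^kX'=0$ for large $k$, so $X'\to X'/\mathfrak m^kX'$ is such a map.
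\end{proof}

The lemma applies to both sides of \eqref{eq:equivalence}. For the right side take $\mathcal B=\bH_r$. For the left side, a Bernstein component is the module category of an algebra that is finite over its center. This center is finitely generated, and its maximal ideals correspond to the cuspidal supports in the component \cite{Be}.

\subsection{Top Extensions for Graded Hecke Algebras}
The next result is the top degree case of Chan's duality theorem \cite{Ch}.

\begin{proposition}\label{prop:koszul}
Let $d=\dim\fz$, and let $X,Y$ be finite-dimensional $\bH_r$-modules. Then $\Ext^n_{\bH_r}(X,Y)=0$ for $n>d$, and
\[
\Ext^d_{\bH_r}(X,Y)^*\cong\Hom_{\bH_r}(Y,\uAZ_*X).
\]
\end{proposition}

\begin{proof}
For $x\in\fz^*$ consider Drinfeld's element $\tilde x=x-T_x$, where
\[
T_x=\frac r2\sum_{\alpha\in R^+}\mu(\alpha)\langle x,\alpha^\vee\rangle\,t_{s_\alpha}.
\]
The $\tilde x$ and the $t_w$ generate $\bH_r$, and
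\begin{equation}\label{eq:tilde}
t_w\,\tilde x\,t_w^{-1}=\widetilde{w(x)},\qquad \uAZ(\tilde x)=\widetilde{w_0(x)}.
\end{equation}
Indeed, for simple $\alpha$, both $t_{s_\alpha}xt_{s_\alpha}-s_\alpha(x)$ and $t_{s_\alpha}T_xt_{s_\alpha}-T_{s_\alpha(x)}$ are equal to $r\mu(\alpha)\langle x,\alpha^\vee\rangle t_{s_\alpha}$. This gives the first identity. The second follows on substituting $-w_0(\alpha)$ for $\alpha$ in the sum.

Let $(x_j)$ and $(z_j)$ be dual bases of $\fz^*$ and $\fz$, and let $\iota_z$ denote contraction with $z\in\fz$. The $\bH_r$-modules
\[
\mathcal K_n=\bH_r\otimes_{\C[W]}(\Lambda^n\fz^*\otimes X)
\]
are projective, since $\C[W]$ is semisimple. Define $\partial:\mathcal K_n\to\mathcal K_{n-1}$ by
\[
\partial(b\otimes\omega\otimes m)=\sum_j\bigl(b\tilde x_j\otimes\iota_{z_j}\omega\otimes m-b\otimes\iota_{z_j}\omega\otimes\tilde x_jm\bigr).
\]
This is well defined by \eqref{eq:tilde} and the $W$-invariance of $\sum_j x_j\otimes z_j$. Replacing each $\tilde x_j$ by $x_j$ changes the right side by a linear combination of the elements
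\[
bt_{s_\alpha}\otimes\iota_{\alpha^\vee}\omega\otimes m-b\otimes\iota_{\alpha^\vee}\omega\otimes t_{s_\alpha}m .
\]
These vanish, because $\iota_{\alpha^\vee}\omega\in\Lambda^{n-1}(\ker\alpha^\vee)$ is fixed by $s_\alpha$. So under the identification $\mathcal K_n=S(\fz^*)\otimes\Lambda^n\fz^*\otimes X$, the map $\partial$ is the differential of the usual Koszul resolution of $X$ over $S(\fz^*)$. Hence $\mathcal K_\bullet$ is a projective resolution of $X$ over $\bH_r$, of length $d$. This proves the vanishing.

Let $U=\Hom_\C(X,Y)$, with $W$ acting by conjugation. Then $\Hom_{\bH_r}(\mathcal K_n,Y)=(\Lambda^n\fz\otimes U)^W$. The last differential is the restriction to invariants of the $W$-equivariant map
\[
\Lambda^{d-1}\fz\otimes U\to\Lambda^d\fz\otimes U,\qquad \eta\otimes f\mapsto\sum_j(z_j\wedge\eta)\otimes(\tilde x_jf-f\tilde x_j).
\]
The image of this map is $\Lambda^d\fz\otimes U'$, where $U'$ is the span of all $\tilde xf-f\tilde x$. Taking invariants is exact and $\Lambda^d\fz\cong\sgn$, so
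\[
\Ext^d_{\bH_r}(X,Y)\cong(\sgn\otimes\, U/U')^W .
\]
The trace pairing identifies the dual of this space with the space of linear maps $g:Y\to X$ such that $g\tilde x=\tilde xg$ and $gt_w=\sgn(w)t_wg$ for all $x$ and $w$. By \eqref{eq:tilde}, these conditions say exactly that $t_{w_0}g$ is a homomorphism $Y\to\uAZ_*X$.
\end{proof}

\subsection{Comparison}
We return to the notation of Section~\ref{sec:construction}.

\begin{theorem}\label{thm:az}
Let $\pi\in\Rep^{fl}_{(M,\tau)}(G)$ be irreducible. Then
\[
\bE(|\AZ(\pi)|)\cong\uAZ_*\bE(\pi)\qquad\text{and}\qquad\dim A_M=\dim Z(L)^\circ .
\]
\end{theorem}

\begin{proof}
Given a simple object $X$ of an abelian category, consider the largest $n$ such that $\Ext^n(X,Y)\ne0$ for some simple $Y$, together with the simple objects $Y$ that attain it. These data are preserved by equivalences. By Lemma~\ref{lem:ext}, on the two sides of \eqref{eq:equivalence} we may compute them with $\Ext_G$ and $\Ext_{\bH_r}$.

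For $X=\pi$, Theorem~\ref{thm:ss} gives $n=\dim A_M$ and the single object $|\AZ(\pi)|$. For $X=\bE(\pi)$, the simple module $\uAZ_*X$ lies in $\Mod^{fl}_\chi(\bH_r)$, because $\uAZ$ fixes $S(\fz^*)^W$ pointwise. So Proposition~\ref{prop:koszul} gives $n=\dim\fz=\dim Z(L)^\circ$ and the single object $\uAZ_*X$.
\end{proof}

\section{Geometric Operations on Parameters}

Let $H$, $P$, $\mathbf c$ and $\bH$ be as in Section~\ref{sec:geometric}. We describe the two factors of $\uAZ=\delta\circ\uFT$ on $\uPhi^{\mathbf c}(H)$, and then deduce Theorem~\ref{thm:A}.

\subsection{The Fourier Transform}

\begin{theorem}[Evens--Mirkovi\'c \cite{EM}]\label{thm:em}
If $\xi\in\uPhi^{\mathbf c}(H)$, then $\FT(\xi)\in\uPhi^{\mathbf c}(H)$ and $\uFT_*\bL(\xi)\cong\bL(\FT(\xi))$.
\end{theorem}

\begin{remark}\label{rmk:form}
Any nondegenerate invariant form on $\fh$ may be used to identify $\fh_\sigma^*$ with $\fh_{-\sigma}$. Changing the form rescales the part of $\fh_{-\sigma}$ in each simple factor of $\fh$. Such a rescaling is the action of a central element $\exp(\sum a_j\sigma_j)$ of $H(\sigma)$, where $a_j\in\C$ and the $\sigma_j$ are the components of $\sigma$ in the simple factors. It therefore does not affect $\FT(\xi)$.
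\end{remark}

\subsection{The Chevalley Involution and Duality on Local Systems}\label{sec:chevalley}
Let $\xi=(\sigma,N,\rho)\in\uPhi(H)$. By the graded Jacobson--Morozov theorem \cite[2.4]{KL}, there is an $\mathfrak{sl}_2$-triple $(N,h,N^-)$ that commutes with
\[
\sigma_0:=\sigma-rh .
\]
The elements $\sigma$ and $rh$ are hyperbolic and commute, so $\sigma_0$ is hyperbolic. Let $\varphi:\mathrm{SL}_2(\C)\to H$ be the homomorphism defined by the triple, and put $Z=H(\sigma_0,\varphi)$.

The group $H(N)$ is the semidirect product of $H(\varphi)$ and its unipotent radical, and $\exp(\R\sigma)$ normalizes both factors. So $H(\sigma,N)$ is the semidirect product of $Z$ and a unipotent group. The same holds with $-\sigma_0$ in place of $\sigma_0$. Hence
\[
A(\sigma_0+rh,N)=\pi_0(Z)=A(-\sigma_0+rh,N).
\]

\begin{lemma}\label{lem:chevalley}
There are automorphisms $\theta\in\Ad(H)\tau_c$ and $C_1\in\Ad(H)C$, both fixing $N,h,N^-$ and sending $\sigma_0$ to $-\sigma_0$, such that
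\begin{enumerate}
\item $\theta$ acts trivially on $\pi_0(Z)$;
\item $C_1$ sends each conjugacy class of $\pi_0(Z)$ to its inverse.
\end{enumerate}
Consequently, in $\uPhi(H)$,
\begin{equation}\label{eq:dagger}
\tau_c(\xi)=(-\sigma_0+rh,N,\rho)=\D\circ C(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_c$ be a maximal compact subgroup of $Z$. It meets every component of $Z$. It also contains $\exp(i\R\sigma_0)$, whose closure is compact and central in $Z$.

(1) Choose $\tau_c$ so that its fixed group contains the compact group $Z_c\cdot\varphi(\mathrm{SU}_2)$. Since $\tau_c$ is conjugate-linear on $\fh$, it sends $\sigma_0$ to $-\sigma_0$ and $(N,h,N^-)$ to $(-N^-,-h,-N)$. The element $n=\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ has the same effect on the triple, and it centralizes $\sigma_0$ and $Z$. So $\theta=\Ad(n)\circ\tau_c$ fixes the triple, negates $\sigma_0$ and fixes $Z_c$ pointwise.

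(2) Let $a\in Z_c$. It is a semisimple element of the connected group $H(\sigma_0)$, so there is a maximal torus $T$ of $H$ with $a\in T$ and $\sigma_0\in\mathfrak t$. Choose $C$ to invert $T$. It sends $(\sigma_0,a)$ to $(-\sigma_0,a^{-1})$. Hence it preserves the reductive group $H'=H(\sigma_0,a)^\circ$, which contains $T$ and the image of $\varphi$.

As $h$ is $H'$-conjugate to an element of $\mathfrak t$, the element $C(h)$ is $H'$-conjugate to $-h$, and so to $h$. Triples with conjugate neutral elements are conjugate \cite[Theorem 3.4.12]{CM}. Composing $C$ with conjugation by a suitable element of $H'$, we obtain $C_a\in\Ad(H)C$ that fixes the triple and sends $(\sigma_0,a)$ to $(-\sigma_0,a^{-1})$.

Taking $a=1$ defines $C_1$. For any $a\in Z_c$, the inner automorphism $C_1C_a^{-1}$ fixes $\sigma_0$ and the triple, so it is conjugation by an element of $Z$. Thus $C_1(a)$ is $Z$-conjugate to $C_a(a)=a^{-1}$.

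Finally, (1) gives $\theta_*\rho\cong\rho$, and (2) gives $(C_1)_*\rho\cong\rho^*$ by comparing characters. This proves \eqref{eq:dagger}.
\end{proof}

\subsection{Compact Complex Conjugation}

\begin{proposition}\label{prop:conj}
If $\xi\in\uPhi^{\mathbf c}(H)$, then $\tau_c(\xi)\in\uPhi^{\mathbf c}(H)$ and $\delta_*\bL(\xi)\cong\bL(\tau_c(\xi))$.
\end{proposition}

\begin{proof}
\emph{Step 1: an element of $\Ad(H)\tau_c$ that preserves $P$ and $\mathbf c$.}
Apply Lemma~\ref{lem:chevalley}(1) to the group $L$ and the triple $(N_0,h_0,N_0^-)$, with $\sigma_0=0$. We obtain $n\in L$ and a compact conjugation $\tau_c$ of $L$ such that $\Ad(n)\circ\tau_c$ fixes the triple and acts trivially on $\pi_0(L(N_0))$. It therefore preserves $\mathcal C$ and the isomorphism class of $\mathcal F$. It acts by $-1$ on $\fz_\R$, because $\exp(i\fz_\R)$ lies in every maximal compact subgroup of $L$.

Extend $\tau_c$ to $H$ by enlarging its fixed group to a maximal compact subgroup of $H$. Since $N_H(L)$ preserves $\mathcal C$, the element $w_0$ has a representative $\dot w_0$ that fixes the triple. Put
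\[
\theta=\Ad(\dot w_0n)\circ\tau_c .
\]
Then $\theta$ fixes the triple, preserves $L$, $\mathcal C$ and $\mathcal F$, and acts on $\fz_\R$ by $-w_0$. In particular it preserves the open dominant chamber. For $z$ in this chamber, $\mathfrak p$ is the sum of the eigenspaces of $\ad z$ with nonnegative eigenvalue. So $\theta(P)=P$.

\emph{Step 2: transport of structure.}
Extend $\theta$ to $\hat H$ by $(g,\lambda)\mapsto(\theta(g),\bar\lambda)$. It acts by homeomorphisms on $\fh$ and $\dot\fh$, compatibly with $p$ and with the actions of $\hat H$, and it fixes the point $[1,N_0]$. An isomorphism $\theta_*\mathcal F\cong\mathcal F$ induces $\theta_*\dot{\mathcal F}\cong\dot{\mathcal F}$ and $\theta_*K\cong K$.

Equivariant derived categories and their functors depend only on the underlying topological groups and spaces \cite{BL}. So $\theta$ induces graded isomorphisms
\[
\theta_*:\quad\bH\to\bH,\qquad\bM_N\to\bM_{\theta(N)},\qquad H^*_B(\pt)\to H^*_{\theta(B)}(\pt),
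\]
the last for any algebraic subgroup $B\subset\hat H$. They respect products, module structures and the actions of component groups. They are $\C$-linear, since the coefficients of the sheaves have not been conjugated. On each of these graded spaces, let $\Theta$ be the map equal to $i^m\theta_*$ in degree $m$. The maps $\Theta$ have the same compatibilities as the maps $\theta_*$.

We claim that for $f\in H^*_B(\pt)$ and hyperbolic $y\in\mathfrak b$,
\begin{equation}\label{eq:evaluation}
(\Theta f)(\theta(y))=f(y).
\end{equation}
The element $iy$ lies in the Lie algebra of a compact torus. For compact tori, the description of equivariant cohomology by polynomials is natural with respect to all isomorphisms of Lie groups. Hence $(\theta_*f)(\theta(iy))=f(iy)$. Now $\theta(iy)=-i\theta(y)$, so for $f\in H_B^{2k}(\pt)$ we get $(\theta_*f)(\theta(y))=(-1)^kf(y)$. This is \eqref{eq:evaluation}.

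\emph{Step 3: $\Theta=\delta$ on $\bH$.}
Apply \eqref{eq:evaluation} with $B=\hat L(N_0)$ and $y=(z+ah_0,a)$, where $z\in\fz_\R$ and $a\in\R$. Here $\theta(y)=(-w_0(z)+ah_0,a)$. So by (G1), $\Theta$ agrees with $\delta$ on the toral part.

Let $\alpha$ be a simple root and put $b=\delta^{-1}\Theta(t_{s_\alpha})-t_{s_\alpha}$. This element has degree $0$, so $b=\sum_w b_wt_w$ with $b_w\in\C$. By \eqref{eq:cross}, $xb=b\,s_\alpha(x)$ for all $x\in\fz^*$. Modulo $\br$ this reads $\sum_wb_wt_w\bigl(w^{-1}(x)-s_\alpha(x)\bigr)=0$, so $b_w=0$ for $w\neq s_\alpha$. Then \eqref{eq:cross} gives $b_{s_\alpha}\mu(\alpha)=0$, and hence $b=0$. Thus $\Theta=\delta$.

\emph{Step 4: standard modules.}
Write $\xi=(\sigma,N,\rho)$ and take $B=\hat H(N)^\circ$. The element $(\sigma,r)\in\mathfrak b$ is hyperbolic. By \eqref{eq:evaluation}, $\Theta$ carries the maximal ideal of $H^*_B(\pt)$ at $(\sigma,r)$ to the maximal ideal of $H^*_{\theta(B)}(\pt)$ at $(\theta(\sigma),r)$. So $\Theta:\bM_N\to\bM_{\theta(N)}$ descends to an isomorphism between the two specializations. It intertwines the actions of $\bH$ through $\delta$, and the actions of $A(\sigma,N)$ and $A(\theta(\sigma),\theta(N))$ through $\theta$. Therefore
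\[
\delta_*\bM(\xi)\cong\bM(\theta(\sigma),\theta(N),\theta_*\rho)\cong\bM(\tau_c(\xi)).
\]
The proposition follows on passing to simple quotients.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
Use the notation of Section~\ref{sec:construction}, so that $H=G^\vee(s_c)$, $\bE(\pi)\cong\bL(\xi)$ with $\xi=(\sigma,N,\rho)$, and $s_h=\exp\sigma$. Theorem~\ref{thm:az}, Theorem~\ref{thm:em} and Proposition~\ref{prop:conj} give, in turn,
\[
\bE(|\AZ(\pi)|)\cong\delta_*\uFT_*\bL(\xi)\cong\delta_*\bL(\FT_{s_c}(\xi))\cong\bL(\tau_{c,s_c}\circ\FT_{s_c}(\xi)).
\]
By \eqref{eq:llc} and \eqref{eq:dagger}, it follows that $\br_G(|\AZ(\pi)|)=s_c\cdot\xi'$, where
\[
\xi'=\tau_{c,s_c}\circ\FT_{s_c}(\xi)=\D_{s_c}\circ C_{s_c}\circ\FT_{s_c}(\xi).
\]
The first entry of $\xi'$ is $C_{s_c}(-\sigma)$, which is $H$-conjugate to $\sigma$. So $s_c\cdot\xi'$ has the form $(s,N',\rho')$, and \eqref{eq:A1} and \eqref{eq:A3} hold. Part (3) follows from \eqref{eq:aubert} and the equality of dimensions in Theorem~\ref{thm:az}.

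It remains to compare the operations for $H$ with those for $G^\vee$. We have $G^\vee(s)=H(\sigma)$ and $V_{s^{\pm1}}=\fh_{\pm\sigma}$, and the Killing form of $\mathfrak g^\vee$ is nondegenerate on $\fh$. By Remark~\ref{rmk:form},
\[
\FT(\br_G(\pi))=s_c^{-1}\cdot\eta,\qquad\text{where }\eta=\FT_{s_c}(\xi).
\]

Let $T$ be the maximal torus of the pinning and $S=(T^\vartheta)^\circ$. Every semisimple element of $G^\vee\vartheta$ is conjugate to an element of $S\vartheta$, and the centralizer of $S$ in $G^\vee$ is $T$ \cite[\S6]{Lu-unip2}. We may therefore assume that $s_c=t\vartheta$, with $t\in S$ necessarily compact. Then $S$ is a maximal torus of $H$, since its centralizer in $H$ is $T\cap H=T^\vartheta$.

The compact conjugation $\tau_c$ of $G^\vee\rtimes\langle\vartheta\rangle$ fixes $t$ and $\vartheta$. So it fixes $s_c$ and restricts to a compact conjugation of $H$. Hence
\[
\cin\circ\tau_c(s_c^{-1}\cdot\eta)=\cin\bigl(s_c^{-1}\cdot\tau_{c,s_c}(\eta)\bigr)=s_c\cdot\xi',
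\]
which is \eqref{eq:A4}.

If $\vartheta^2=1$, then $C(s_c)=t^{-1}\vartheta=s_c^{-1}$. So $C$ preserves $H$. It inverts $S$, and therefore restricts to a Chevalley involution of $H$. Hence
\[
\D\circ C(s_c^{-1}\cdot\eta)=s_c\cdot\bigl(\D_{s_c}\circ C_{s_c}(\eta)\bigr)=s_c\cdot\xi',
\]
which is \eqref{eq:A2}.
\end{proof}

\begin{remark}
Step 3 of Proposition~\ref{prop:conj} shows that $\uAZ=\Theta\circ\uFT$ as automorphisms of $\bH$. So the proof also recovers the observation of \cite{AO} that the two sides of \eqref{eq:A3} come from the same involution of the graded Hecke algebra.
\end{remark}

\begin{remark}
Equation \eqref{eq:dagger} gives a form of the theorem that mentions neither $C$ nor $\tau_c$. Apply Section~\ref{sec:chevalley} to $\eta=(-\sigma,\check N,\check\rho)$. We obtain a triple $(\check N,h,\check N^-)$ with $\check N^-\in V_s$, and the component groups of $G^\vee(s,\check N)$ and $G^\vee(s,\check N^-)$ are both equal to $\pi_0(Z)$. Conjugating the middle term of \eqref{eq:dagger} by $\varphi\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$ gives, for every $\vartheta$,
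\[
\br_G(|\AZ(\pi)|)=(s,\check N^-,\check\rho).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} J.~Antor and E.~Okada, \emph{A microlocal description of Aubert--Zelevinsky duality on unipotent $L$-parameters}, arXiv:2605.06180 (2026).

\bibitem{Au} A.-M.~Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2179--2189; erratum, \textbf{348} (1996), 4687--4690.

\bibitem{Be} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{Ch} K.~Y.~Chan, \emph{Duality for Ext-groups and extensions of discrete series for graded Hecke algebras}, Adv. Math. \textbf{294} (2016), 410--453; arXiv:1410.1495.

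\bibitem{Ci} D.~Ciubotaru, \emph{Transfer of unitarity to Hecke algebras of Bernstein components}, arXiv:2612.27516 (2026).

\bibitem{CO} D.~Ciubotaru and E.~Okada, \emph{Microlocal Arthur packets as a quasi-canonical basis of stable distributions}, arXiv:2610.16931 (2026).

\bibitem{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{EM} S.~Evens and I.~Mirkovi\'c, \emph{Fourier transform and the Iwahori--Matsumoto involution}, Duke Math. J. \textbf{86} (1997), 435--464.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Ka} S.-I.~Kato, \emph{Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. \textbf{119} (1993), 941--946.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

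\bibitem{La} R.~La, \emph{The Iwahori--Matsumoto dual for tempered representations of Lusztig's geometric Hecke algebras}, arXiv:2403.14528 (2024).

\bibitem{Lu1} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, I}, Publ. Math. IH\'ES \textbf{67} (1988), 145--202.

\bibitem{Lu-graded} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Lu2} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, II}, Representations of groups (Banff, 1994), CMS Conf. Proc. 16, Amer. Math. Soc., 1995, 217--275.

\bibitem{Lu-unip1} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Internat. Math. Res. Notices (1995), no.~11, 517--589.

\bibitem{Lu3} G.~Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, III}, Represent. Theory \textbf{6} (2002), 202--242.

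\bibitem{Lu-unip2} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups, II}, Represent. Theory \textbf{6} (2002), 243--289.

\bibitem{NP} M.~Nori and D.~Prasad, \emph{On a duality theorem of Schneider--Stuhler}, J. Reine Angew. Math. \textbf{762} (2020), 261--280; arXiv:1711.01908.

\bibitem{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997), 97--191.

\bibitem{So} M.~Solleveld, \emph{Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan--Lusztig conjecture}, arXiv:2106.03196.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{Ze} A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

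\end{thebibliography}

\end{document}
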